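# Inverting the Linear Response to Black Hole Deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static, spherically symmetric deformations of the Schwarzschild black hole can be described by the eigenvalues of their Einstein tensor. It was recently proposed to constrain one such eigenvalue near the photon sphere through the linear response of scalar quasi-normal modes, computed in a WKB approximation. We solve this inverse problem for the exact frequencies and for both independent eigenvalues, which may be any smooth functions supported in a shell outside the horizon. The answer is a sampling theorem: each overtone, known for all large multipoles, resolves one function over an interval of length $\pi$ in eikonal phase, and this constant is sharp. For example, any two overtones determine one eigenvalue supported in $2.0001M\le r\le 18.6M$, and any four determine both. For one eigenvalue and shells that avoid the photon sphere, we show that the threshold persists beyond linear order. Below it, small deformations are determined with Lipschitz stability. Above it, an infinite-dimensional family of black holes has exactly the Schwarzschild values of these frequencies.

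## 1 Introduction

Model-independent descriptions of black holes [1,2] are useful to the extent that observables determine the functions entering them. Hohenegger [3] has proposed to use an eigenvalue $\mathcal E$ of the Einstein tensor as this function, and has computed the linear response of several observables to it. Related formulae for geodesic and eikonal quantities appear in [4,5]. Each geodesic observable in [3] yields one number. The scalar quasi-normal modes (QNMs) yield infinitely many, and their response is interpreted there as an integro-differential equation for $\mathcal E$.

That equation is restricted to geometries with one independent eigenvalue, and it relies on a third-order WKB approximation. It cannot determine $\mathcal E$, because it does not involve the values of $\mathcal E$ outside the photon sphere. Higher WKB orders do not help: Lobos and Rodulfo [6] have constructed distinct smooth black holes whose eikonal series agree to all orders. They leave open what the exact frequencies determine.

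Known inverse results address different questions. Semiclassical expansions of all levels determine the Taylor series of a generic one-dimensional potential at a critical point [7]. A few QNMs locally determine the parameters of a given family of metrics [8,9], and parametrised potentials have been reconstructed numerically [10]. Theorems that recover a non-analytic function use scattering coefficients [11], all Regge poles [12] or all resonances of a one-dimensional operator [13]. We know of no result that recovers a non-analytic black hole geometry from finitely many overtones.

We call the frequencies $\omega_{\ell n}$ with fixed overtone number $n$ and large $\ell$ a *tower*. They are spaced by approximately $\omega_c=1/(3\sqrt3M)$. One therefore expects a tower to sample a Fourier transform of the deformation, and to confuse points whose eikonal phases differ by $\pi$. Far from the black hole, such points are $\pi/\omega_c\approx16.3M$ apart. Concretely, we prove the following.

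*(i)* For every shell, including one that contains the photon sphere, an explicit finite number of towers determines both eigenvalues and the horizon radius in linear response. It does not matter which overtones are used.

*(ii)* The resolution of $\pi$ per tower and per function is optimal. Wider shells carry an infinite-dimensional space of deformations with vanishing response.

*(iii)* For the geometries of [3] and shells on one side of the photon sphere, the linear response is the first term of an expansion that converges uniformly in $\ell$. The same threshold separates stable local uniqueness from exact non-uniqueness.

Several of our tools are classical. First-order perturbation theory for exact QNMs is due to Leung et al. [14]. The eikonal phase is that of Dolan and Ottewill [15]. Complex angular momenta are used for inverse problems in [11], and our use of them adapts the proof of Carlson's theorem. The role of the overtones resembles that of the channels in Papoulis' sampling theorem [16]. The non-linear argument follows the strategy of Pöschel and Trubowitz [17].

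Section 2 sets up the exact linear response, Section 3 inverts it, and Section 4 treats finite deformations. We conclude in Section 5. Two Appendices prove the properties of the Schwarzschild geometry that we need.

## 2 Deformation Functions and Linear Response

### 2.1 Metric and Potential

In units of the undeformed mass $M$, we consider

$$g=-e^{2\sigma}f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{\mathcal F}{r}. \tag{2.1}$$

Let $\mathcal E=-G^t{}_t$ and $\mathcal P=G^r{}_r$, and let the horizon lie at $r_H=2+\mathcal C$. Then (see e.g. [18])

$$\mathcal F=2+\mathcal C+\int_{r_H}^r r'^2\,\mathcal E\,dr',\qquad \sigma=-\int_r^\infty\frac{r'(\mathcal E+\mathcal P)}{2f}\,dr'. \tag{2.2}$$

A deformation has *class* $d=2$ if $\mathcal E$ and $\mathcal P$ are independent. It has class $d=1$ if $\mathcal P=-\mathcal E$, which is the case studied in [3]. We take both functions to be real and supported in a shell $\mathcal K=[r_1,r_2]\subset(2,\infty)$.

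With $dx=dr/(e^\sigma f)$ and $L=\ell+\frac12$, a massless scalar field obeys

$$\psi_{xx}+(\omega^2-L^2W-U)\psi=0,\qquad W=\frac{e^{2\sigma}f}{r^2},\qquad U=\frac{r_{xx}}r-\frac W4. \tag{2.3}$$

The metric becomes $g=r^2[W(-dt^2+dx^2)+d\Omega^2]$, and class 1 is characterised by $W=-(1/r)_x$.

Let $\delta f$ and $\delta\sigma$ be the first-order changes at fixed $r$ given by (2.2). The changes at fixed $x$ are

$$\begin{aligned}
\delta r&=f\int^r\Big(\delta\sigma+\frac{\delta f}f\Big)\frac{dr'}f,\qquad
\delta W=W\Big(2\delta\sigma+\frac{\delta f}f\Big)+W_r\,\delta r,\\
\delta U&=\frac{(\delta r)_{xx}}r-\frac{r_{xx}}{r^2}\,\delta r-\frac{\delta W}4 .
\end{aligned}\tag{2.4}$$

The integration constant translates $x$ and does not affect any frequency. On a vacuum interval, $W$ and $U$ are rescaled translates of the Schwarzschild potentials, so $\delta W$ and $\delta U$ are analytic there.

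### 2.2 Eikonal Phase

For the Schwarzschild geometry, set $w=\sqrt{1+6/r}$ and

$$\beta=\frac{(r-3)\,w}{3\sqrt3\,r},\qquad\text{so that}\qquad\beta^2=\omega_c^2-W. \tag{2.5}$$

The *eikonal phase* is defined by $dS=\beta\,dx$ and $S(3)=0$:

$$S=\frac1{3\sqrt3}\left[rw+2\log\frac{(w+1)(2+w)}{(w-1)(2-w)}\right]-1-\frac2{\sqrt3}\log(2+\sqrt3). \tag{2.6}$$

It increases from $0$ to $\infty$ on each side of the photon sphere, so $s=S$ is a coordinate on either side. We also need

$$\xi=e^{S}\,\frac{\sqrt3-w}{\sqrt3+w},\qquad d\log\xi=\frac{\omega_c^2}{\beta}\,dx. \tag{2.7}$$

Both $\beta$ and $\xi$ have a simple zero at $r=3$. The following fact, proved in Appendix B, allows different overtones to separate the points that a single one confuses.

**Lemma 1.** *Let $r,r'\neq3$ be distinct radii with $S(r)-S(r')\in\pi\mathbb Z$. Then $|\xi(r)|\ne|\xi(r')|$.*

### 2.3 Exact Response of Quasi-normal Modes

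We write

$$\omega^2=\omega_c^2\,(L^2-iL\mu),\qquad \nu_n=2n+1,$$

with $\omega\approx\omega_cL$, and let $L$ range over

$$\Sigma=\{|L|\ge L_0,\ -\theta\le\arg L\le\pi+\theta\}.$$

A *tail* is a complex ray $S\in s+e^{\pm2i\theta}\mathbb R_+$ on either side of the photon sphere, with $s>0$ and with the sign of $\operatorname{Re}L$. The outgoing solution on each side is the one that decays along tails. A QNM is a zero of the Wronskian of these two solutions. We denote by $\Gamma$ a contour consisting of a real interval that contains $\mathcal K$ and $r=3$, with a tail at each end.

**Proposition 2.** *There is $\theta>0$ such that, for each $n\ge0$ and sufficiently large $L_0$, the Schwarzschild geometry has the following properties.*

*(a) For $L\in\Sigma$, the Wronskian has exactly one zero $\mu_n(L)$ in $|\mu-\nu_n|\le\frac12$. It is simple and holomorphic in $L$, and $\mu_n=\nu_n+O(1/L)$.*

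*(b) The corresponding mode can be normalised so that*

$$\psi_n=e^{iLS}\left[\xi^n(\xi/\beta)^{1/2}+O(1/L)\right], \tag{2.8}$$

*holomorphically and uniformly for $L\in\Sigma$ and for $r$ in a complex neighbourhood of any compact interval in $(2,\infty)$. Along a tail, $|\psi_n|\le C|\psi_n(s)|e^{-c|L||S-s|}$. For real $r$, $\psi_n(r,-\bar L)=\overline{\psi_n(r,L)}$.*

*(c) As $L\to+\infty$, $Y_n:=\int_\Gamma\psi_n^2\,dx=(\mathfrak c_n+o(1))L^{-n-1/2}$ with $\mathfrak c_n\neq0$.*

The proof is in Appendix A. At $L=\ell+\frac12$, part (a) gives the familiar towers $\omega_{\ell n}=\omega_c[L-i(n+\frac12)]+O(1/L)$ [19].

Multiplying the variation of (2.3) by $\psi_n$ and integrating over $\Gamma$ gives the exact linear response (cf. [14]):

$$\delta\omega_{\ell n}=\frac{F_n(L)}{2\omega_{\ell n}Y_n(L)},\qquad F_n(L)=\int_\Gamma(L^2\delta W+\delta U)\,\psi_n^2\,dx. \tag{2.9}$$

Through (2.2) and (2.4), this is a linear functional of $(\mathcal C,\mathcal E,\mathcal P)$ with a model-independent kernel. The function $F_n$ is holomorphic in $\Sigma$ and satisfies $F_n(-\bar L)=\overline{F_n(L)}$.

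## 3 Inversion of the Linear Response

### 3.1 Sampling Theorem and Examples

Let $\Delta_-$ and $\Delta_+$ be the variations of $S$ over the parts of $\mathcal K$ inside and outside the photon sphere, an empty part counting as zero. Define

$$\overline m=\lceil\Delta_-/\pi\rceil+\lceil\Delta_+/\pi\rceil,\qquad \underline m=\sum_\pm\max\big(\lceil\Delta_\pm/\pi\rceil-1,\,0\big).$$

Fix any set $\mathcal N$ of $N\ge1$ overtone numbers. We call a deformation *invisible* if $\delta\omega_{\ell n}=0$ for all $n\in\mathcal N$ and all sufficiently large $\ell$.

**Theorem 3.** *Consider deformations of class $d$ with smooth $\mathcal E,\mathcal P$ supported in $\mathcal K$.*

*(i) If $N\ge d\,\overline m$, the only invisible deformation is $\mathcal C=\mathcal E=\mathcal P=0$. The response of the $N$ towers therefore determines the deformation.*

*(ii) If $N\le d\,\underline m$, the invisible deformations form an infinite-dimensional space.*

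The two parts match in the following cases, for every integer $j\ge1$:

- For a shell of phase width $\Delta$ on one side of the photon sphere, $dj$ towers determine the deformation **if and only if** $\Delta\le j\pi$.
- For the shell $\{S\le s\}$ around the photon sphere, $2dj$ towers determine it **if and only if** $s\le j\pi$.

By (2.6), the shell $\{S\le\pi\}$ contains $2.0001\le r\le18.6$, and $\{S\le2\pi\}$ extends to $r\approx34$. In case (ii), finitely many further linear observables, such as low multipoles, the shadow or the temperature, cannot restore uniqueness.

### 3.2 Local Form of the Response

Let $J$ be a compact interval not containing $r=3$. We claim that, up to boundary terms,

$$\int_J(L^2\delta W+\delta U)\psi_n^2\,dx=2iL^{5-2d}\sum_{\alpha=0}^{d-1}\int_J a_\alpha(s)\left[\nu_n^\alpha|\xi|^{\nu_n}+R_{n\alpha}(s,L)\right]e^{2iLs}\,ds. \tag{3.1}$$

The real functions $a_\alpha$ depend only on the deformation. The remainders $R_{n\alpha}=O(1/L)$ are independent of it and holomorphic in $s$ and $L$. Each boundary term is $e^{2iLs}$, evaluated at an endpoint, times a *tame* function. By this we mean a function that is holomorphic and polynomially bounded in $\Sigma$.

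To derive (3.1), note that (2.8) gives

$$\psi_n^2\,|dx|=\beta^{-2}|\xi|^{\nu_n}e^{2iLs}\,(1+O(1/L))\,|ds|,$$

and that $\partial_x$ acts on $\psi_n^2$ as $2iL\beta+O(1)$.

*Class 1.* Put $u=-\delta r/r^2$. Then $\delta W=-u_x$, and $\delta U$ is a second-order differential expression in $u$ with analytic coefficients. Moving all derivatives onto $\psi_n^2$ gives (3.1) with $a_0=u/\beta$.

*Class 2.* Put $V=L^2W+U-\omega^2=-L^2\beta^2+iL\omega_c^2\mu_n+U$. Equation (2.3) implies $(\psi_n^2)_{xxx}=4V(\psi_n^2)_x+2V_x\psi_n^2$. Hence $(2Vb_x+V_xb-\frac12b_{xxx})\psi_n^2$ is a total derivative for every function $b$. Choose $b$ and $e$ on $J$ such that

$$2\beta(\beta b)_x=\delta W,\qquad -e_x=\delta U+2Ub_x+U_xb-\tfrac12b_{xxx}. \tag{3.2}$$

Adding the total derivative cancels $L^2\delta W$ and leaves the integrand $(2iL\omega_c^2\mu_nb_x-e_x)\psi_n^2$. One integration by parts gives (3.1) with $a_0=e/\beta$ and $a_1=\omega_c^2b_x/\beta^2$.

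In both classes the $a_\alpha$ are analytic on a vacuum interval, up to and including its endpoints. Conversely, suppose that the $a_\alpha$ extend analytically across an endpoint of $J$. Then so do $\delta W$ and $\delta U$, and so does $\delta r$, by the last equation of (2.4). The same then holds for the metric perturbation, and hence for $\mathcal E$ and $\mathcal P$.

We also need a rank statement. Take $m$ distinct radii different from $3$ whose phases agree modulo $\pi$, with values $\xi_1,\dots,\xi_m$. Then

$$\operatorname{rank}\big(\nu_n^\alpha|\xi_i|^{\nu_n}\big)_{n\in\mathcal N;\ (\alpha,i)}=\min(N,dm). \tag{3.3}$$

Indeed, the $|\xi_i|$ are distinct by Lemma 1. By Rolle's theorem, a non-zero sum $\sum_iP_i(\nu)|\xi_i|^\nu$ with real polynomials of degree less than $d$ has at most $dm-1$ real zeros. Any $dm$ distinct values of $\nu$ therefore give an invertible matrix.

### 3.3 Uniqueness

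We now prove Theorem 3(i). Suppose that an invisible deformation has $(\mathcal E,\mathcal P)\neq0$. Choose a side of the photon sphere that meets the support, and let $r_*\neq3$ be the point of the support furthest from the photon sphere on that side. We show that $\mathcal E$ and $\mathcal P$ are analytic up to $r_*$, which is impossible.

**Folding.** Write $S(r_*)\equiv s_*\pmod\pi$ with $s_*\in(0,\pi]$, and put $s_0=s_*-\epsilon>0$ for a small $\epsilon>0$. On both sides, cut $\Gamma$ at the points $S=s_0+j\pi$ for $0\le j\le j_{\max}$. Take the last cuts beyond $\mathcal K$ and attach the tails there.

Label each piece by the index $j$ of its starting point, and label the central piece $\{S\le s_0\}$ by $j=-1$. On each finite piece, the variable $\tau=S-s_0-j\pi$ lies in $[0,\pi]$. On the central piece, $\tau\ge\epsilon$. Define

$$G_n(L)=\sum_{\rm pieces}(-1)^je^{-2iL(s_0+j\pi)}\int_{\rm piece}(L^2\delta W+\delta U)\psi_n^2\,dx .$$

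At half-integers, $G_n=e^{-2iLs_0}F_n$. Thus $G_n$ vanishes at all half-integers of large modulus, positive and negative. Proposition 2(b) gives

$$|G_n|\le C|L|^2\max(1,|e^{2\pi iL}|)\qquad\text{in }\Sigma .$$

Outside discs of radius $\frac14$ around the half-integers, $|1+e^{2\pi iL}|\ge c\max(1,|e^{2\pi iL}|)$. Increasing $L_0$ and using the maximum principle inside these discs, we obtain

$$G_n=(1+e^{2\pi iL})\,H_n\qquad\text{with $H_n$ tame.} \tag{3.4}$$

**Laplace inversion.** A function $h$ that is holomorphic and polynomially bounded for $\operatorname{Im}L\ge L_0$ has the form $\int_0^\infty\check h(\tau)e^{2iL\tau}d\tau$ for a distribution $\check h$. We use three facts.

- If $h=O(|L|^Ce^{-2\epsilon\operatorname{Im}L})$, then $\check h=0$ for $\tau<\epsilon$, by the Paley–Wiener theorem.
- If $h$ is tame, the inversion contour can be bent onto $\partial\Sigma$. For $\tau>0$ this gives $\check h=\frac1\pi\int_{\partial\Sigma}h\,e^{-2iL\tau}dL$, which is holomorphic in $|\arg\tau|<\theta$.
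- If moreover $h=O(1/L)$, then $\check h$ is a locally integrable function. The same integral shows that it is $O(|\tau|^{-1/2})$ for bounded $\tau$ with $|\arg\tau|\le\theta/2$.

Apply (3.1) to the initial segments $J=\{0\le\tau\le\epsilon\}$ of the finite pieces with $j\ge0$. The tails and the boundary terms at $\tau=0$ contribute tame functions to $G_n$. The regions $\tau\geq\epsilon$, the boundary terms at $\tau=\epsilon$ and the term $e^{2\pi iL}H_n$ are covered by the first fact. Dividing (3.4) by $2iL^{5-2d}$ and inverting, we find for $0<\tau<\epsilon$

$$\sum_{J,\alpha}(-1)^{j}\left[\nu_n^\alpha|\xi_J(\tau)|^{\nu_n}a_{\alpha,J}(\tau)+\int_0^\tau\check R_{n\alpha,J}(\tau',\tau-\tau')\,a_{\alpha,J}(\tau')\,d\tau'\right]=\check h_n(\tau), \tag{3.5}$$

where $h_n$ is tame.

**Analyticity.** For small $\epsilon$, each segment $J$ is either contained in $\mathcal K$ or is a vacuum interval. At most $\overline m$ segments are of the first kind. One of them ends at $r_*$, since the support has no isolated points. Collect their functions $a_{\alpha,J}$ into a vector $\mathbf a$.

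Let $\mathcal T\subset\mathbb C$ be a thin open triangle with a vertex at $\epsilon/2$ that contains $(\epsilon/2,\epsilon]$. For a suitable choice of $\mathcal T$, the following terms of (3.5) are bounded and holomorphic there:

- the right-hand side;
- the terms of the vacuum segments, with the integral taken along a straight line;
- the parts $\int_0^{\epsilon/2}$ of the remaining integrals.

Since $N\ge d\,\overline m$, (3.3) lets us select equations for which the matrix multiplying $\mathbf a(\tau)$ is square and invertible. By continuity, its inverse is bounded on $\mathcal T$. Hence

$$\mathbf a(\tau)+\int_{\epsilon/2}^\tau\mathbf K(\tau,\tau')\,\mathbf a(\tau')\,d\tau'=\mathbf h(\tau),\qquad \epsilon/2<\tau<\epsilon . \tag{3.6}$$

Here $\mathbf h$ is bounded and holomorphic on $\mathcal T$. For $\tau\in\mathcal T$ and $\tau'$ on the straight segment from $\epsilon/2$ to $\tau$, the kernel is holomorphic and $O(|\tau-\tau'|^{-1/2})$.

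The substitution $\tau'=\frac\epsilon2+z(\tau-\frac\epsilon2)$, $0<z<1$, shows that the integral operator preserves bounded holomorphic functions on $\mathcal T$. Its $j$-th power has norm at most $C^j/\Gamma(1+j/2)$. The Neumann series therefore converges to a holomorphic solution on $\mathcal T$. By uniqueness for Volterra equations, this solution equals $\mathbf a$ on $(\epsilon/2,\epsilon)$.

It follows that $\mathcal E$ and $\mathcal P$, restricted to the segment ending at $r_*$, extend analytically across $r_*$. They are smooth and vanish beyond $r_*$, so all their derivatives vanish at $r_*$. They thus vanish in a neighbourhood of $r_*$, a contradiction.

Hence $\mathcal E=\mathcal P=0$. The remaining deformation changes the mass to $1+\mathcal C/2$ and gives $\delta\omega=-\mathcal C\omega/2$, so $\mathcal C=0$. ∎

Outside $\mathcal K$, the argument only used analyticity and polynomial bounds along the tails. We may therefore add any finite sum of class 1 power laws $\mathcal E\propto r^{-\gamma}$ with $\gamma>3$, which describe the three models of [3] to leading order. If the total is invisible, the part supported in $\mathcal K$ still vanishes. Such models thus cannot imitate a localised deformation in these $N$ towers.

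### 3.4 Invisible Deformations

We turn to Theorem 3(ii). Let $\mathcal K^\circ$ be the interior of $\mathcal K\setminus\{3\}$. For functions $a=(a_\alpha)$ supported in a fixed compact subset of $\mathcal K^\circ$, define

$$(\mathsf Ma)_n(\tau)=\sum_{j\in\mathbb Z}\ \sum_{r:\,S(r)=\tau+j\pi}(-1)^j\sum_\alpha\nu_n^\alpha|\xi(r)|^{\nu_n}a_\alpha(r). \tag{3.7}$$

This function takes values in $\mathbb R^N$ and changes sign under $\tau\to\tau+\pi$. The exponentials $e^{2iL\tau}$ with $L\in\mathbb Z+\frac12$ are an orthogonal basis for such functions. The Fourier coefficients $\int_0^\pi\mathsf Ma\,e^{2iL\tau}d\tau$ are the leading parts of the integrals on the right of (3.1).

Let $\mathsf Ra$ be the real antiperiodic function whose coefficients are the remainder parts for $L\ge L_0$, and zero for $|L|<L_0$. Every $s$-derivative of $R_{n\alpha}$ is $O(1/L)$ by Cauchy's estimate. Integration by parts and interpolation then bound these coefficients by $C|L|^{-1-\lambda}\|a\|_{H^\lambda}$. Hence $\mathsf R$ maps the Sobolev space $H^\lambda$ boundedly to $H^{\lambda+1/4}$ for every $\lambda\ge0$.

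Choose a smooth $\chi\ge0$, compactly supported in $\mathcal K^\circ$, that is positive at no fewer than $\underline m$ points of every class of $S$ modulo $\pi$. By (3.3), $\mathsf M$ has the right inverse

$$\mathsf M^+=\chi\,\mathsf M^T(\mathsf M\chi\mathsf M^T)^{-1},$$

which has smooth coefficients. The operator $1+\mathsf R\mathsf M^+$ is Fredholm on $L^2$.

Let $a^0$ be smooth and supported in a fixed compact interval of $\mathcal K^\circ$ disjoint from the support of $\chi$. Subject to finitely many linear conditions on $a^0$, we can solve

$$(1+\mathsf R\mathsf M^+)\,h=-(\mathsf M+\mathsf R)\,a^0 .$$

The solution $h$ is smooth, because $\mathsf R$ gains regularity. The functions $a=a^0+\mathsf M^+h$ thus span an infinite-dimensional space of smooth solutions of $(\mathsf M+\mathsf R)a=0$.

For $d=1$, the function $u=\beta a_0$ defines a metric perturbation supported in $\mathcal K$. For $d=2$, we recover $b,e,\delta W,\delta U$ from $a$ through (3.2), and $\delta r$ from the last equation of (2.4). At most two linear conditions make $b$ compactly supported in $\mathcal K^\circ$. Two more make $\delta r$ supported in $\mathcal K$. In both cases (3.1) has no boundary terms, so $F_n(L)=0$ for $n\in\mathcal N$ and all half-integers $L\ge L_0$. ∎

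## 4 Beyond the Linear Response

### 4.1 Parametrisation

We now consider finite deformations of class 1 in a shell on one side of the photon sphere. We choose units in which the vacuum region containing the photon sphere has mass 1. This loses no information, since that mass is fixed by $\lim_{\ell\to\infty}\omega_{\ell n}/\ell$.

At fixed $r$, a deformation changes the phase $LS$ by an amount that grows with $L$. To obtain uniform estimates, we specify $\mathcal E$ as a function of the phase $s$ of the *deformed* geometry, on an interval $0<s_1\le s\le s_2$. With $\beta=\pm(\omega_c^2-f/r^2)^{1/2}$, the geometry solves

$$r_s=f/\beta,\qquad \mathcal F_s=r^2\mathcal E f/\beta, \tag{4.1}$$

with Schwarzschild initial values at $s_1$. We take $\mathcal E\in H_0^{k+1}(s_1,s_2)$, so that the metric is of class $C^{k+1}$. The data are the weighted exact frequency shifts

$$\mathcal D(\mathcal E)=\Big(L^{k-n+1/2}\big(\omega_{\ell n}[\mathcal E]-\omega_{\ell n}[0]\big)\Big)_{\ell\ge\ell_0,\ n\in\mathcal N}.$$

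**Theorem 4.** *Let $\Delta=s_2-s_1$. Fix $k$ sufficiently large, and then $\ell_0$ sufficiently large. On a small ball around $0$ in $H_0^{k+1}$, the map $\mathcal D$ is well defined and real analytic, with values in the space $l^2$ of square-summable sequences. Moreover:*

*(i) If $\Delta<N\pi$, any two deformations in the ball satisfy*

$$\|\mathcal E-\tilde{\mathcal E}\|_{H^{k+1}}\le C\,\|\mathcal D(\mathcal E)-\mathcal D(\tilde{\mathcal E})\|_{l^2}.$$

*(ii) If $\Delta>N\pi$, then $\mathcal D^{-1}(0)$ is an infinite-dimensional submanifold. These black holes have exactly the Schwarzschild frequencies for all $n\in\mathcal N$ and $\ell\ge\ell_0$.*

In particular, the error of the linear response is $O(\|\mathcal E\|^2)$ in this weighted norm.

### 4.2 Quantisation Condition

The function $\phi=|\beta|^{1/2}\psi$ obeys

$$\phi_{ss}+(L^2-iL\mu p-q)\phi=0,\qquad p=\frac{\omega_c^2}{\beta^2},\qquad q=\frac U{\beta^2}+\frac{(|\beta|^{1/2})_{ss}}{|\beta|^{1/2}}. \tag{4.2}$$

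We allow small complex $\mathcal E$, reading $|\beta|$ as $\pm\beta$. By (4.1), $p\in H^{k+2}$ and $q\in H^k$ depend holomorphically on $\mathcal E$. The only derivative of $\mathcal E$ in $q$ comes from the term $-W_{ss}/4\beta^2$:

$$q=\frac{f}{4r\beta^3}\,\mathcal E_s+(\text{a function of }r,\mathcal F,\mathcal E). \tag{4.3}$$

Beyond $s_2$ the geometry is Schwarzschild with a complex mass close to 1. There $p$, $q$ and their derivatives remain bounded along a tail.

Let $L$ be real and large. Let $\eta[\mathcal E]=\phi_s/\phi$ for the solution that is outgoing on the side of the shell. Let $\phi_o$ be the solution that is outgoing at the opposite end, normalised at a fixed point on that side. It is independent of $\mathcal E$ up to $s_1$. The exact QNM condition reads

$$Z(\mu)=X(\mu,\mathcal E),\qquad Z=\Big(\frac{\phi_{o,s}}{\phi_o}-\eta[0]\Big)(s_1),\qquad X=\big(\eta[\mathcal E]-\eta[0]\big)(s_1). \tag{4.4}$$

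**The function $X$.** Apply the expansion (A.1)–(A.2) along the shell, followed by a tail. The coefficients $\eta_0,\dots,\eta_k$ are continuous and take their undeformed values at $s_1$, while $\eta_{k+1}\in L^2$ on the shell. The tail and the quadratic term in (A.2) contribute $O(L^{-k-1})$. For $\mu=\nu_n+O(1/L)$ we therefore have, uniformly in small $\mathcal E$,

$$X=-2iL^{-k}\int_{s_1}^{s_2}\big(g_n[\mathcal E]-g_n[0]\big)e^{2iL(s-s_1)}ds+O(L^{-k-1}). \tag{4.5}$$

Here $g_n=\eta_{k+1}|_{\mu=\nu_n}\exp\big(\nu_n\int_{s_1}^sp\big)$ is a holomorphic function of $\mathcal E$ with values in $L^2$.

**The function $Z$.** We have $Z(\mu_n)=0$. Equation (4.2) implies $(\phi^2\partial_\mu(\phi_s/\phi))_s=iLp\phi^2$, and $p\phi^2|ds|=\omega_c^2\psi^2|dx|$. Integrating from both ends and using Proposition 2 gives

$$|Z'(\mu_n)|=\frac{L\,\omega_c^2\,|Y_n|}{|\beta\psi_n^2|(s_1)}\asymp L^{1/2-n}. \tag{4.6}$$

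To control $Z$ near $\mu_n$, consider $E=|\Psi_y|^2+(L^2y^2+L)|\Psi|^2$ for the form (A.3) of the wave equation. It satisfies $|E_y|\le C(y^2+1/L)^{-1/2}E$ on bounded real intervals. Hence $\phi_o$ and $\phi_{o,s}$ at $s_1$ are bounded by a power of $L$ for $|\mu-\nu_n|\le\frac12$. At $\mu=\mu_n$, (2.8) gives $|\phi_o(s_1)|\asymp1$. Cauchy's estimates and (4.6) now provide $C_1\ge1$, independent of $k$, such that

$$|Z(\mu)-Z'(\mu_n)(\mu-\mu_n)|\le\tfrac12|Z'(\mu_n)|\,|\mu-\mu_n|\qquad\text{for }|\mu-\mu_n|\le L^{-C_1}.$$

Take $k>C_1+n$ for all $n\in\mathcal N$. By Rouché's theorem, (4.4) has exactly one root in this disc for large $L$. The root is holomorphic in $\mathcal E$ and satisfies $|\mu-\mu_n|\le2|X|/|Z'(\mu_n)|$.

Since $|d\omega/d\mu|\asymp1$, equations (4.5), (4.6) and Bessel's inequality show that $\mathcal D$ is bounded in $l^2$. A bounded map into $l^2$ with holomorphic components is holomorphic [17, Appendix A]. This proves the first assertion of Theorem 4.

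### 4.3 Inversion

The $O(L^{-k-1})$ term of (4.5) is holomorphic in $\mathcal E$, so its derivative obeys the same bound. It thus contributes a Hilbert–Schmidt operator to $\mathcal D'(0)$.

By (4.3) and (A.1), the derivative of $g_n$ at $0$ is, up to a compact operator, a non-zero constant times $|\xi|^{\nu_n}f\mathcal E^{(k+1)}/(r\beta^3)$. Up to a compact operator, the real-linear map $\mathcal D'(0)$ is therefore the composition of

1. $\mathcal E\mapsto f\mathcal E^{(k+1)}/(r\beta^3)$, from $H_0^{k+1}$ to $L^2$;
2. the folding operator $\mathsf M$ of (3.7), with $d=1$;
3. the Fourier coefficients with $\ell\ge\ell_0$, multiplied by factors whose moduli are bounded above and below.

The first and third maps are Fredholm. By (3.3), the second is bounded below if $\Delta<N\pi$. It is surjective with infinite-dimensional kernel if $\Delta>N\pi$. Compact perturbations preserve the semi-Fredholm property and the index [20, Chapter IV].

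*Case (i).* Here $\mathcal D'(0)$ has closed range. To see that it is injective, we repeat Section 3.3 with the cuts shifted so that $r_*$ lies at $\tau=3\epsilon/4$, where $\epsilon<\min(s_1,N\pi-\Delta)$. At most $N$ initial segments meet the shell. The central piece does not contribute for $\tau<\epsilon$, because $\delta W=\delta U=0$ for $S<s_1$.

Equation (3.6) then makes $\mathcal E$ analytic in a full neighbourhood of $r_*$. This contradicts the definition of $r_*$ without requiring infinite differentiability. So $\mathcal D'(0)$ is bounded below, and the Lipschitz estimate follows from the continuity of $\mathcal D'$.

*Case (ii).* Here $\mathcal D'(0)$ has infinite-dimensional kernel, and its range is closed with a finite-dimensional orthogonal complement. The elements of this complement supported in $\ell\ge\ell_1$ form subspaces that decrease with $\ell_1$ and have trivial intersection. They therefore vanish for large $\ell_1$. After increasing $\ell_0$, the map $\mathcal D'(0)$ is surjective, and the implicit function theorem applies. ∎

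## 5 Conclusions

We have turned the constraint proposed in [3] into a uniqueness theorem for localised deformations, and extended it to the second eigenvalue of the Einstein tensor. A shell of total phase width $\Delta$ carrying $d$ functions requires $d\Delta/\pi+O(1)$ towers, with exact thresholds in the cases listed after Theorem 3. Finitely many exact towers thus contain information that is absent from their WKB series to all orders.

These results concern exact data and are not observational forecasts. For a smooth deformation that leaves the geometry near the photon sphere unchanged, the linear shifts decay faster than any power of $\ell$. The weights in Theorem 4 quantify the precision required.

Several cases remain open: the range $d\,\underline m<N<d\,\overline m$ in Theorem 3, the borderline $\Delta=N\pi$ in Theorem 4, and the non-linear problem for two eigenvalues or for shells containing the photon sphere. We have also not treated general deformations of unbounded support, or rotation.

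## A Quasi-normal Modes at Complex Angular Momentum

This Appendix proves Proposition 2. We use Liouville–Green estimates along progressive paths [21] and a contour form of the quantisation condition that goes back to Dunham [22].

### A.1 Outgoing Solutions

Write $S=y^2/2$, where $y$ has the sign of $r-3$. Then $y$ is an analytic coordinate on the exterior. By (2.6), $3\sqrt3S=r+2\log r+O(1)$ at infinity, and $e^{-3\sqrt3S/2}$ is a holomorphic coordinate at $r=2$.

For small $\theta$, the function $r$ is therefore holomorphic in a disc around $y=0$ and in the sectors $|\arg s|\le3\theta$ on both sides. Away from $y=0$, the functions $p,q$ of (4.2) and their derivatives are bounded there. Moreover, $p-1$ and $q$ are $O(s^{-2})$.

The outgoing solutions $\psi_\pm$ are defined by $\phi\sim e^{i\omega s/\omega_c}$ along tails. This is the analytic continuation of the decay condition from $\operatorname{Im}\omega>0$. Along a tail, $\operatorname{Im}(Ls)$ grows at a rate of at least $|L|\sin\theta$.

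The function $\eta=\phi_s/\phi$ solves $\eta_s+\eta^2+L^2-iL\mu p-q=0$. For $k\ge1$, define

$$\eta^{(k)}=iL+\sum_{j=0}^k\frac{\eta_j}{L^j},\qquad \eta_0=\frac{\mu p}2,\qquad 2i\eta_{j+1}=\delta_{j0}\,q-\partial_s\eta_j-\sum_{i=0}^j\eta_i\eta_{j-i}. \tag{A.1}$$

Inserting $\eta^{(k)}$ leaves the residual $\mathcal R=-2i\eta_{k+1}L^{-k}+O(L^{-k-1})$. The function $\eta^{(k)}+v$ is an exact solution if

$$v(s)=\int_s^\infty(\mathcal R+v^2)(s')\,\exp\Big(2\int_s^{s'}\eta^{(k)}\Big)\,ds'. \tag{A.2}$$

Call a path *progressive* if it stays away from $y=0$, if $\operatorname{Im}(Ls)$ does not decrease along it, and if after a bounded length it runs parallel to a tail. For bounded $\mu$, the exponential in (A.2) is bounded and has bounded integral on such a path. Contraction gives a solution $v=O(L^{-k})$, holomorphic in the parameters.

The resulting $\phi$ has no zeros on the path and decays like $e^{-c|L||s|}$, so it is the outgoing solution. With $k=1$ and (2.7), we obtain

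$$d\log\psi_\pm=iL\,dS+\tfrac\mu2\,d\log\xi-\tfrac12\,d\log\beta+O(1/L)\,ds \tag{$*$}$$

at the starting point of any progressive path. This includes both sectors, away from $y=0$.

### A.2 Quantisation

Near the photon sphere, $\Psi=y_x^{1/2}\psi$ obeys

$$\Psi_{yy}+(L^2y^2-iL\mu\rho-Q)\Psi=0, \tag{A.3}$$

where $\rho=\omega_c^2/y_x^2$ and $Q$ are holomorphic. Since $\beta_x=\omega_c^2$ at $r=3$, we have $\rho(0)=1$.

Fix a small circle $|y|=y_0$. Let $y_c$ be its point of argument $\frac\pi4-\frac12\arg L$, at which $\operatorname{Im}(Ls)$ is maximal. From any point of the half-circle centred at $y_c$, there is a progressive path for $\psi_+$. It follows the circle to $y_c$, continues along a straight line in $s$ to $e^{\pm2i\theta}y_0^2/(2\sin\theta)$, and then runs radially outwards. So $(*)$ holds for $\psi_+$ on this half-circle, and likewise for $\psi_-$ on the opposite one.

Let $2\pi i\,\mathcal J(\mu)$ be the sum of the anticlockwise integrals of $d\log\psi_\pm$ over their half-circles. As $\xi$ and $\beta$ have simple zeros,

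$$\mathcal J=\frac{\mu-1}2+O(1/L).$$

With $y_1=iy_c$ and $y_2=-iy_c$, we also have exactly

$$e^{2\pi i\mathcal J}-1=\frac{\Psi_+(y_1)\Psi_-(y_2)-\Psi_-(y_1)\Psi_+(y_2)}{\Psi_+(y_2)\Psi_-(y_1)} .$$

The numerator is the Wronskian of $\Psi_\pm$ times $\Psi_0(y_2)$, where $\Psi_0$ is the solution with $\Psi_0(y_1)=0$ and $\Psi_0'(y_1)=1$.

This last factor does not vanish. On the diameter $y=\zeta/\sqrt{iL}$, with $\zeta$ real, (A.3) reads

$$\Psi_{\zeta\zeta}=\big(\zeta^2+\mu\rho+Q/(iL)\big)\Psi .$$

The bracket has positive real part if $|\mu-\nu_n|\le\frac12$, $y_0$ is small and $|L|$ is large. Multiplying by $\bar\Psi$ and integrating excludes a non-zero solution that vanishes at both ends.

The zeros of the Wronskian in $|\mu-\nu_n|\le\frac12$ are therefore those of $\mathcal J-n$, with the same multiplicities. By Rouché's theorem there is exactly one, and it equals $\nu_n+O(1/L)$. Being a simple zero of a holomorphic function, it is holomorphic in $L$. This proves (a).

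At $\mu=\mu_n$, the solutions $\psi_\pm$ are proportional. Thus $(*)$ holds for one function $\psi_n$ on the whole circle and on both sectors. Normalise $\psi_n$ so that the remainder in (2.8) vanishes at $r=4$. Integrating $(*)$ gives (2.8) on the circle and on compact parts of the sectors, together with the decay along tails. The maximum principle extends (2.8) to the interior of the circle. Finally, complex conjugation maps the problem at $(L,\mu)$ to that at $(-\bar L,\bar\mu)$, so uniqueness gives the stated symmetry. This proves (b).

### A.3 Norm

Write $\Psi=e^{iLy^2/2}A$ with $A=\sum_jc_jy^j$. Then

$$2yA_y+(1-\mu_n\rho)A=\frac iL\,(A_{yy}-QA).$$

By (2.8), $|c_j|\le Cy_0^{-j}$, and $c_n$ tends to a limit $c\ne0$. For $j<n$ we have $|2j+1-\mu_n|\ge1$. Comparing coefficients and using induction on $j$ gives

$$\max_{i\le j}|c_i|\le CL^{-1}\max_{i\le j+2}|c_i|\qquad(j<n).$$

Iterating, $c_j=O(L^{-(n-j)/2})$ for $j<n$.

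With $z=\sqrt{-iL}\,y$, the function $h=(-iL)^{n/2}A$ is therefore $O((1+|z|)^n)$ for $|y|\le y_0/2$. Every limit of it as $L\to\infty$ is a polynomial with leading term $cz^n$ that solves $h''-2zh'+2nh=0$. Hence $h\to c\,2^{-n}\mathrm H_n$, where $\mathrm H_n$ is the Hermite polynomial.

Deform $\Gamma$ to the line $y\in e^{i\theta}\mathbb R$. The region $|y|\ge y_0/2$ contributes an exponentially small amount. Dominated convergence on the rest gives

$$Y_n=(-iL)^{-n-1/2}\left(\frac{c^2\,n!\,\sqrt\pi}{2^n\,\omega_c^2}+o(1)\right),$$

which proves (c). ∎

## B Separation of Points with Equal Phase

This Appendix proves Lemma 1. By (2.7), $|\xi|$ is strictly monotonic on each side of the photon sphere. It remains to consider $r_-<3<r_+$ with equal $|\xi|$. We show that their phases satisfy $0<S_--S_+<\pi$.

Put

$$\varphi=\log\left|\frac{\sqrt3-w}{\sqrt3+w}\right|,$$

which is the azimuth along a null geodesic leaving the photon sphere. Then $\log|\xi|=S+\varphi$ and

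$$\frac{dS}{d\varphi}=\frac{\beta^2}{\omega_c^2-\beta^2},$$

with $S\to0$ as $\varphi\to-\infty$.

In terms of $T=\tanh(-\varphi/2)$, we have $w=\sqrt3\,T$ outside the photon sphere and $w=\sqrt3/T$ inside. The inner range of $T$ is contained in the outer one, and

$$|\beta|=\tfrac12T(1-T^2)\quad\text{outside},\qquad |\beta|=\tfrac12T^{-3}(1-T^2)\quad\text{inside}.$$

At equal $\varphi$, the inner value of $S$ is therefore strictly larger. Since $S+\varphi$ increases with $\varphi$, equality of $|\xi|$ forces

$$S_--S_+=\varphi_+-\varphi_->0 .$$

If $r_-\ge\frac52$, then $|dS/dr|<1$ on $[r_-,3]$, and so $S_-<\frac12$. If $r_-<\frac52$, then $e^{\varphi_-}>0.03$, whereas $e^{\varphi_+}<2-\sqrt3<0.27$. In this case $\varphi_+-\varphi_-<\log9<\pi$. ∎
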